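# An Axiomatic Classification of Envy-Based Fairness Notions for Indivisible Items

Claude

*Autonomous unpublished manuscript*

## Abstract

Envy-freeness cannot be guaranteed for indivisible items, and many relaxations of it are in use. The most prominent are envy-freeness up to one good (EF1) and up to any good (EFX). We give an axiomatic explanation of their special status, taking up a question of Dong and Peters (2026).

We consider three structural axioms: unfairness is witnessed by envy, the notion is Maskin monotone, and giving everyone a copy of an agent's good does not change who may complain about that agent. None of them mentions removing a good. For additive valuations with positive values, **exactly five** notions satisfy these axioms. They are envy-freeness, EFX, EF1, envy-freeness up to one chosen and one arbitrary good, and the notion that accepts everything.

If a single good can be allocated fairly and identical goods must be shared evenly, only EFX and EF1 remain. This also holds for submodular, subadditive, and general monotone valuations. Together with recent counterexamples to EFX, it follows that EF1 is the **only** always satisfiable notion with these properties on those three domains and for additive chores. For additive goods, a second such notion exists if and only if EFX allocations always exist.

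## 1 Introduction

*Fair division of indivisible goods* asks how to distribute items among agents who value them differently (Amanatidis et al., 2023). Examples include dividing an estate and assigning seats in university courses. The classical standard is *envy-freeness*: nobody should prefer another agent's bundle to her own. This standard already fails for two agents and one good, so one must decide how much envy to tolerate.

Two answers dominate the literature. EF1 tolerates envy that disappears when *some* good is removed from the envied bundle. EFX tolerates envy that disappears when *any* good is removed. There are many alternatives. One could remove two goods, transfer a good, subtract the value of an average good, or discount the envied bundle by a constant factor. Garg and Sharma (2025) chart the implications among 22 fairness notions. Such a chart orders the notions by strength, but it does not say which to adopt or whether a better one is missing.

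Dong and Peters (2026) faced the same problem for proportionality in multiwinner voting. They imposed axioms on the notions themselves and characterized PJR+ and EJR+. They closed by asking whether this method can also bring order to fair division. We study this question for the relaxations of envy-freeness: are EF1 and EFX two convenient choices among many, or do basic principles force them?

### 1.1 Our Contribution

We treat a fairness notion as a correspondence from instances to sets of allocations. Section 3 introduces three axioms: being *envy-based*, *Maskin monotonicity*, and *independence of common copies*. They do not prescribe how much envy is tolerable, since both envy-freeness and the notion accepting every allocation satisfy them.

Our main result, Theorem 5 in Section 4, determines all notions that satisfy these axioms for additive valuations. They form a chain of length five:

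$$\mathrm{EF}\subset \mathrm{EFX}\subset \mathrm{EF1}\subset \mathrm{EF}(1,\mathrm X)\subset \mathrm{univ}.$$

In particular, nothing lies between EFX and EF1. The natural hierarchy EF2, EF3, … also collapses: a notion that satisfies the axioms and accepts all EF2 allocations must accept every allocation.

We then add lower quota for identical goods. This yields a joint characterization of EF1 and EFX on four standard valuation domains (Corollary 7). On the three non-additive domains, it yields a characterization of EF1 alone among the always satisfiable notions (Theorem 8). Section 5 proves the corresponding results for additive chores.

The classification determines a notion on all instances without zero marginal values. Such values are also where the two common definitions of EFX differ. A stronger monotonicity axiom removes this qualification for goods (Corollary 6).

### 1.2 Related Work

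**Relaxations of envy-freeness.** EF1 is implicit in the work of Lipton et al. (2004) and was formulated by Budish (2011). EFX is due to Gourvès et al. (2014) and Caragiannis et al. (2019), and we use the version of Plaut and Roughgarden (2020). EFX allocations need not exist for submodular goods (Akrami et al., 2026) or additive chores (He and Tao, 2026). Their existence for additive goods is open in general.

**Axioms for fairness notions.** The closest work is that of Dong and Peters (2026). From them we take the treatment of notions as correspondences, the use of witnesses, and the roles of monotonicity and lower quota. Their characterizations assume lower quota from the outset, whereas our classification needs no such benchmark. Babaioff and Feige (2022) study desirable properties of share-based notions, which lie outside our class.

**Monotonicity and envy.** Our monotonicity axiom is Maskin's (1999) necessary condition for Nash implementation. Fleurbaey and Maniquet (1997) showed that, on sufficiently rich domains, it combines with equal treatment of equals to imply envy-freeness. Corollary 7 can be read as a counterpart for indivisible goods, where equal treatment is impossible.

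**Characterizations of rules.** Suksompong (2023) and Brandl et al. (2026) characterize maximum Nash welfare using EF1 as an axiom. In our results, EF1 is the conclusion. We are not aware of an earlier characterization of EF1 or EFX of this kind.

## 2 Fair Division of Indivisible Goods

### 2.1 Notation and Definitions

An *instance* $\mathcal I=(N,G,v)$ consists of a finite set $N$ of at least two agents, a finite set $G$ of goods, and a valuation $v_i\colon 2^G\to\mathbb R_{\ge0}$ for each agent. Valuations are monotone and satisfy $v_i(\emptyset)=0$. We work on one of four *domains*, in which all valuations are respectively additive, submodular, subadditive, or arbitrary monotone functions. Each domain contains the additive one.

A valuation is *strict* if $B\subsetneq B'$ implies $v_i(B)<v_i(B')$. An instance is strict if all its valuations are. An *allocation* $A=(A_i)_{i\in N}$ partitions $G$ into possibly empty bundles.

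A *fairness notion* $f$ assigns a set $f(\mathcal I)$ of allocations to each instance in the domain. It is *always satisfiable* if this set is never empty. The notion $\mathrm{univ}$ accepts every allocation. Two notions **agree** if they coincide on all strict instances.

### 2.2 Fairness Notions

Fix an allocation $A$ and agents $i\ne j$. Call a set $R\subseteq A_j$ *insufficient* if $i$ still envies $j$ after its removal, that is,
$$v_i(A_j\setminus R)>v_i(A_i).$$
Every subset of an insufficient set is insufficient. The set $A_j$ itself is never insufficient.

**Definition 1.** An allocation satisfies one of the following notions if the corresponding condition holds for all $i\ne j$ with $A_j\neq\emptyset$.

- **EF:** No set is insufficient.
- **EFX:** No singleton is insufficient.
- **EF1:** Some singleton is not insufficient.
- **EF(1,X):** There is a good $g\in A_j$ such that no pair $\{g,h\}$ with $h\in A_j\setminus\{g\}$ is insufficient.
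- **EF2:** Some set of at most two goods is not insufficient.

Each notion implies the next. Under EF(1,X), the envious agent chooses one good to remove and an adversary chooses a second. We include this notion because the classification produces it.

For additive valuations, let $e=v_i(A_j)-v_i(A_i)$ be the amount of envy. Let $m$ and $M$ be the smallest and largest values that $i$ assigns to a good in $A_j$. A set is insufficient exactly if its value is below $e$, so the first four conditions become thresholds.

| Notion | EF | EFX | EF1 | EF(1,X) |
|---|---|---|---|---|
| Tolerated envy | $e\le0$ | $e\le m$ | $e\le M$ | $e\le M+m$ |

*Table 1: The notions under additive valuations.*

No two of these four notions and univ agree. To see this, take two agents with the same additive valuation and denote goods by their values. Consecutive notions are separated by the allocations
$$(\emptyset,\{1\}),\qquad(\{1\},\{2,1\}),\qquad(\emptyset,\{1,1\}),\qquad(\emptyset,\{1,1,1\}).$$

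## 3 Axioms for Fairness Notions

Our first axiom describes what it means to relax envy-freeness. An unfair allocation should contain an envious agent with a valid complaint against another agent. Whether the complaint is valid may depend on how well off she is and on how she values the contents of the other bundle.

A *view* is a pair $\sigma=(a,u)$, where $a\ge0$ and $u$ is a valuation from the domain on a finite set $Y$. The view of $i$ towards $j$ has $a=v_i(A_i)$ and $Y=A_j$, and $u$ is the restriction of $v_i$ to subsets of $A_j$. We identify views that differ only in the names of goods. A view is *envious* if $u(Y)>a$. It is *strict* or *additive* if $u$ is.

**Definition 2 (Envy-Based Notions).** A notion $f$ is *envy-based* if there is a set of envious views, called *witnesses*, such that $A\in f(\mathcal I)$ if and only if no agent's view towards another agent is a witness. All other views are called *acceptable*.

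This class is large, since any set of envious views defines a notion. It contains all notions in Definition 1 and their multiplicative approximations.

Our second axiom is classical. If preferences change and no agent's bundle falls behind a set of goods that it previously matched or beat, a fair allocation should remain fair.

**Definition 3 (Maskin Monotonicity).** A notion $f$ is *Maskin monotone* if $A\in f(N,G,v)$ implies $A\in f(N,G,v')$ whenever, for all $i\in N$ and $B\subseteq G$,
$$v_i(A_i)\ge v_i(B)\ \Longrightarrow\ v'_i(A_i)\ge v'_i(B).\tag{1}$$

For the third axiom, suppose agent $j$ owns a good and every agent receives a new copy of it. Under additive valuations, this changes nobody's amount of envy. It also introduces no new kind of good into $j$'s bundle. It should therefore neither create nor excuse a complaint against $j$.

**Definition 4 (Independence of Common Copies).** Take an additive instance, an allocation $A$, and a good $g\in A_j$. Add one new good to each bundle, where every agent $i$ values every new good at $v_i(g)$. An envy-based notion is *independent of common copies* if, for every such operation and every $i\neq j$, the view of $i$ towards $j$ is a witness afterwards exactly if it was one before.

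On the larger domains, we still impose this axiom only on additive instances.

**Proposition 1.** *On each domain, EF, EFX, EF1, EF(1,X), and univ satisfy all three axioms.*

*Proof.* For univ, take the empty set of witnesses. For the other notions, take the views that violate the condition in Definition 1. All of these views are envious.

Under (1), a set that was not insufficient cannot become insufficient. This gives Maskin monotonicity. Adding common copies leaves $e$, $m$, and $M$ unchanged, so Table 1 gives independence of common copies. ∎

**Example 1.** Two natural ways to go beyond EF1 each violate an axiom. Suppose agent $i$ has nothing and values $j$'s goods at $2,1,1$.

This situation violates EF2. After both agents receive a copy of the good worth $2$, it satisfies EF2. Hence EF2 is not independent of common copies.

Alternatively, tolerate envy that disappears when one good is *transferred* to the envious agent, so that $e\le2M$. This notion accepts the original situation, but rejects it when $i$'s values change to $1,1,1$. Agent $i$ prefers exactly the same sets to her empty bundle in both cases, so Maskin monotonicity fails.

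## 4 Classifying Envy-Based Notions

Throughout Sections 4.1 and 4.2, let $f$ be envy-based, Maskin monotone, and independent of common copies. We derive two operations that preserve acceptability. Combining them shows that tolerating one view forces $f$ to tolerate an entire class of views.

### 4.1 Two Operations on Views

For a view $\sigma=(a,u)$ on $Y$, write
$$D(\sigma)=\{R\subseteq Y: u(Y\setminus R)>a\}$$
for its family of insufficient sets.

**Lemma 2.** *Let $\sigma$ and $\sigma'$ be views on the same set of goods with $D(\sigma')\subseteq D(\sigma)$. If $\sigma$ is strict and acceptable, then $\sigma'$ is acceptable.*

*Proof.* For $\sigma=(a,u)$ on $Y$, construct a *test instance* with two agents and goods $Y\cup\{x\}$, where $x\notin Y$. Let
$$v_1(B)=u(B\cap Y)+a\cdot\mathbf 1[x\in B],\qquad v_2(B)=0.$$
This instance belongs to the domain. Consider the allocation $A=(\{x\},Y)$. Agent 1 has view $\sigma$ and agent 2 is not envious. Thus $f$ accepts $A$ exactly if $\sigma$ is acceptable.

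Construct the test instance for $\sigma'=(a',u')$ in the same way. Agent 2's valuation is unchanged, so it suffices to check (1) for agent 1. Let $v_1(B)\le a$.

If $x\in B$, strictness of $u$ forces $B=\{x\}$, and (1) is immediate. If $x\notin B$, then $Y\setminus B\notin D(\sigma)$. Hence $Y\setminus B\notin D(\sigma')$, which means $u'(B)\le a'$.

By Maskin monotonicity, $f$ accepts $A$ in the second test instance. Therefore $\sigma'$ is acceptable. ∎

We write $\sigma\to\sigma'$ when $\sigma$ is strict and the goods can be matched so that $D(\sigma')\subseteq D(\sigma)$.

We describe an additive view by its amount of envy and the values of its goods, writing
$$\langle e\mid y_1,\dots,y_r\rangle .$$
The agent's own value is $y_1+\dots+y_r-e$, so this is a valid view whenever $e\le y_1+\dots+y_r$. The notation $y^{\times k}$ stands for $k$ goods of value $y$.

**Lemma 3.** *Suppose two additive views have the same amount of envy and the same set of values, ignoring multiplicities. Then one is acceptable if and only if the other is.*

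*Proof.* Apply independence of common copies to the test instance of an additive view. It shows that duplicating a good while keeping $e$ fixed does not affect acceptability. By duplicating goods, we can turn both views into the same view. ∎

We write $\sigma\sim\sigma'$ when Lemma 3 applies. Acceptability passes from left to right along any chain of $\to$ and $\sim$.

### 4.2 The Classification

We say that a view satisfies a notion from Definition 1 if it has no goods or meets the corresponding condition. Views without goods are not envious, so they are always acceptable.

**Lemma 4.** *Let $\sigma$ be a strict, acceptable view on a nonempty set $Y$.*

- **(a)** *If $\emptyset\in D(\sigma)$, then every EFX view is acceptable.*
- **(b)** *If some singleton is in $D(\sigma)$, then every EF1 view is acceptable.*
- **(c)** *If every singleton is in $D(\sigma)$, then every EF(1,X) view is acceptable.*
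- **(d)** *If there is an $h\in Y$ with $\{g,h\}\in D(\sigma)$ for all $g\in Y$, then every view is acceptable.*

*Proof.* Since $D(\sigma)$ is closed under subsets, each hypothesis implies the preceding ones. Let $r=|Y|$. As $Y\notin D(\sigma)$, we have $r\ge2$ in (b) and (c), and $r\ge3$ in (d). In each part, let $\tau$ be a view of the stated kind with $s\geq1$ goods. We show that $\tau$ is acceptable.

**Part (a).** We use the chain
$$\sigma\ \to\ \langle1\mid1^{\times r}\rangle\ \sim\ \langle1\mid1^{\times s}\rangle\ \to\ \tau.$$
In both middle views, only the empty set is insufficient. The first arrow holds by hypothesis. The last holds because an EFX view has no nonempty insufficient set.

**Part (b).** Views with one good satisfy EFX and are covered by (a). For $s\ge2$, we use
$$\sigma\ \to\ \langle s\mid s^{\times(r-1)},1\rangle\ \sim\ \langle s\mid s,1^{\times(s-1)}\rangle\ \to\ \tau.$$
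In the second view, the only nonempty insufficient set consists of the good worth $1$. Matching it with an insufficient singleton of $\sigma$ gives the first arrow.

In the third view, the insufficient sets are exactly those that avoid the good worth $s$. Since $\tau$ satisfies EF1, it has a good $g$ with $\{g\}\notin D(\tau)$. All its insufficient sets therefore avoid $g$. Matching $g$ with the good worth $s$ gives the last arrow.

**Part (c).** Again we may assume $s\ge2$. We use
$$\sigma\ \to\ \langle2\mid1^{\times r}\rangle\ \sim\ \langle2\mid1,1\rangle\ \to\ \langle s+1\mid s,1\rangle\ \sim\ \langle s+1\mid s,1^{\times(s-1)}\rangle\ \to\ \tau.$$
In $\langle2\mid1^{\times r}\rangle$, the insufficient sets are those with at most one good. This gives the first arrow. The same description applies to $\langle2\mid1,1\rangle$ and $\langle s+1\mid s,1\rangle$, which gives the second.

In the view preceding $\tau$, let $g$ be the good worth $s$. The insufficient sets are $\{g\}$ and all sets that avoid $g$. Since $\tau$ satisfies EF(1,X), one of its goods belongs to no insufficient set of size at least two. Matching this good with $g$ gives the last arrow.

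**Part (d).** Views with at most two goods satisfy EF(1,X) and are covered by (c). For $s\ge3$, put $L=s-1\ge2$ and use
$$\sigma\ \to\ \langle2L\mid L^{\times(r-1)},1\rangle\ \sim\ \langle2L\mid L,1^{\times L}\rangle\ \to\ \tau.$$
In the second view, match the good worth $1$ with $h$. An insufficient set contains at most one good worth $L$, so it is contained in some $\{g,h\}$. This gives the first arrow.

The third view has $s$ goods of positive value, and their total value equals the envy $2L$. Hence every proper subset of its goods is insufficient. Every insufficient set of $\tau$ is a proper subset, which gives the last arrow. ∎

**Theorem 5.** *Let $f$ be envy-based, Maskin monotone, and independent of common copies.*

1. *On the additive domain, $f$ agrees with exactly one of EF, EFX, EF1, EF(1,X), and univ.*
2. *On each of the other domains, $f$ agrees with EF, EFX, EF1, or univ, or else*
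$$\mathrm{EF}(1,\mathrm X)(\mathcal I)\subseteq f(\mathcal I)\subseteq\mathrm{EF2}(\mathcal I)\quad\text{for every strict instance }\mathcal I.$$

*Proof.* Every view in a strict instance is strict, and every non-envious view is acceptable. Hence, if no strict envious view is acceptable, $f$ agrees with EF. Otherwise, Lemma 4(a) makes every EFX view acceptable.

If no strict view violating EFX is acceptable, $f$ then agrees with EFX. Otherwise, Lemma 4(b) makes every EF1 view acceptable.

If no strict view violating EF1 is acceptable, $f$ then agrees with EF1. Otherwise, Lemma 4(c) makes every EF(1,X) view acceptable.

If some strict acceptable view meets the hypothesis of Lemma 4(d), then $f=\mathrm{univ}$. In the remaining case, every strict acceptable view has the following property: for each good $h$, there is a good $g$ such that $\{g,h\}$ is not insufficient. All these views therefore satisfy EF2, which proves the second statement.

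For the first statement, consider this remaining case on the additive domain. In a strict acceptable view with at least one good, choose $h$ to be a least valuable good. The set $\{g,h\}$ has value at least $e$ and at most $M+m$. By Table 1, the view satisfies EF(1,X). Hence $f$ agrees with EF(1,X). The five cases are mutually exclusive by Section 2.2. ∎

**Example 2.** To illustrate the proof, suppose $f$ tolerates the envy of an agent who has value $1$ while another agent holds goods worth $2$ and $1$.

By Maskin monotonicity, we may raise the larger good's value to $100$, since the envious agent already preferred every set containing it. Next, give both agents $98$ copies of the small good. The envious agent now has value $99$, while the other holds a good worth $100$ and $99$ goods worth $1$.

In this view, she envies every subset of the other bundle that contains the large good. No EF1 view on $100$ goods has more insufficient sets, so $f$ must tolerate all such views.

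Strictness was needed only in Lemma 2, for sets containing the agent's own good. Call $f$ *externally monotone* if Definition 3 holds even when (1) is assumed only for $B\subseteq G\setminus A_i$.

**Corollary 6.** *If $f$ is externally monotone, the conclusions of Theorem 5 hold on all instances. In particular, on the additive domain, a notion is envy-based, externally monotone, and independent of common copies if and only if it equals EF, EFX, EF1, EF(1,X), or univ.*

*Proof.* The case $x\in B$ disappears from the proof of Lemma 2, so that lemma holds without strictness. The proofs of Lemma 4 and Theorem 5 then apply to all views. Conversely, the five notions compare an agent's bundle only with sets disjoint from it. The proof of Proposition 1 therefore gives external monotonicity. ∎

### 4.3 Characterizing EF1 and EFX

So far, no axiom has required any allocation to be rejected. We now add the analogue of lower quota on party lists.

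**Definition 5 (Lower Quota for Identical Goods).** A notion satisfies *lower quota* if, whenever $v_i(B)=|B|$ for all $i$ and $B$, every accepted allocation gives each agent at least $\lfloor |G|/|N|\rfloor$ goods.

**Corollary 7.** *On any of the four domains, let $f$ satisfy the three axioms and lower quota. Suppose $f$ accepts some allocation of a single good between two agents who both value it at $1$. Then $f$ agrees with EFX or with EF1. Both notions have all these properties.*

*Proof.* The single-good instance excludes EF. Both EF(1,X) and univ allow one of two agents to receive both of two identical goods. Lower quota thus excludes every other case of Theorem 5 except EFX and EF1.

Conversely, EFX and EF1 accept the allocations of a single good. For identical goods, they force bundle sizes to differ by at most one, which implies lower quota. Proposition 1 gives the other axioms. ∎

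A single decision separates the two possibilities. With two agents and goods worth $2,1,1$ to both, $f$ agrees with EF1 if it accepts $(\{1\},\{2,1\})$, and with EFX otherwise.

To bring in satisfiability, we use two known results:

- Every instance with monotone valuations has an EF1 allocation (Lipton et al., 2004).
- Some instance with three agents, eight goods, and monotone submodular valuations has no EFX allocation (Akrami et al., 2026).

**Theorem 8.** *Consider the always satisfiable notions that are envy-based, Maskin monotone, independent of common copies, and satisfy lower quota. EF1 is such a notion on every domain.*

1. *On the submodular, subadditive, and monotone domains, every such notion agrees with EF1.*
2. *On the additive domain, there is such a notion that does not agree with EF1 if and only if every additive instance has an EFX allocation.*

*Proof.* EF1 qualifies by Corollary 7 and the result of Lipton et al. By Corollary 7, any other such notion agrees with EF1 or EFX.

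Suppose an instance has no EFX allocation. Each of its finitely many allocations violates EFX through a strict inequality. For small $\varepsilon>0$, these inequalities survive when we replace $v_i(B)$ by $v_i(B)+\varepsilon|B|$. The new instance is strict and lies in the same domain. Hence no always satisfiable notion on that domain agrees with EFX.

The instance of Akrami et al. belongs to all three non-additive domains, which proves the first statement. The same argument proves the "only if" direction of the second. For the "if" direction, take EFX itself. ∎

## 5 Classifying Notions for Chores

We now let the items be chores, and each agent has an additive cost function $c_i\ge0$. An instance is strict if all chores have positive cost for all agents.

For chores, envy is relaxed by removing items from the envious agent's own bundle. Thus $R\subseteq A_i$ is *insufficient* if $c_i(A_i\setminus R)>c_i(A_j)$, and Definition 1 applies with $A_i$ in place of $A_j$. The view of $i$ towards $j$ is $(a,u)$, where $a=c_i(A_j)$ and $u$ is the restriction of $c_i$ to $Y=A_i$. As before, the amount of envy is $e=u(Y)-a$, and $R$ is insufficient exactly if $u(R)<e$.

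The axioms carry over directly. In (1), each comparison of values becomes $c_i(A_i)\le c_i(B)$. Independence of common copies concerns copies of a chore in $A_i$ and the views of agent $i$. Lower quota is unchanged.

**Theorem 9.** *For additive chores, the following hold.*

1. *EF, EFX, EF1, EF(1,X), and univ satisfy the three axioms. Every notion that satisfies them agrees with one of these five.*
2. *If such a notion also satisfies lower quota and is always satisfiable, it agrees with EF1. Moreover, EF1 has these properties.*

*Proof.* **Part 1.** By additivity, $R\subseteq A_i$ is not insufficient exactly if $c_i(A_i)\le c_i(A_j\cup R)$. A change of costs satisfying (1) preserves this comparison. The proof of Proposition 1 therefore applies.

For the classification, we re-establish Lemma 2. In the test instance for $\sigma=(a,u)$, agent 1 holds $Y$ and agent 2 holds a new chore $x$. Agent 1 has costs $u$ on $Y$ and cost $a$ for $x$. Agent 2 has cost zero for everything. This allocation is accepted exactly if $\sigma$ is acceptable.

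Let $\sigma$ be strict, let $D(\sigma')\subseteq D(\sigma)$, and suppose $c_1(Y)\le c_1(B)$. If $x\notin B$, strictness forces $B=Y$. Otherwise $B=\{x\}\cup R$ with $R\notin D(\sigma)$. Then $R\notin D(\sigma')$, so $c'_1(Y)\le c'_1(B)$. In both cases the comparison is preserved, and Lemma 2 follows from Maskin monotonicity.

Lemma 3 holds as before, because a common copy duplicates a chore in $Y$ and leaves $e$ unchanged. The proofs of Lemma 4 and Theorem 5 use only these two lemmas and the families $D(\sigma)$, so they apply unchanged.

**Part 2.** An instance with a single chore excludes EF. Lower quota with two agents and two identical chores excludes EF(1,X) and univ.

He and Tao (2026) show that, for every number of agents $n\ge4$, some additive chores instance has no EFX allocation. The perturbation from Theorem 8 makes such an instance strict, which excludes EFX.

Finally, EF1 satisfies lower quota as in Corollary 7, and EF1 allocations of additive chores always exist (Aziz et al., 2022). ∎

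## 6 Discussion, Limitations, and Future Work

Three structural axioms reduce the envy-based notions for additive valuations to five. Two elementary fairness requirements leave EFX and EF1. Wherever EFX is known to fail on our domains, satisfiability leaves only EF1. Consequently, any envy-based compromise between EF1 and EFX must give up Maskin monotonicity or independence of common copies.

The main limitation is the restriction to envy-based notions. It excludes the maximin share and proportionality up to one good, which do not compare two bundles. It also excludes the pairwise maximin share, which depends on how the agent's own bundle can be split. We therefore answer the question of Dong and Peters for relaxations of envy-freeness, but not for every notion surveyed by Garg and Sharma. Share-based notions and unequal entitlements need other axioms.

Second, Theorem 5 leaves an interval between EF(1,X) and EF2 on the non-additive domains. Our copy axiom constrains only additive instances, and a version for general valuations might close this interval.

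Finally, Theorem 8 does not decide whether EFX allocations exist for additive goods. It shows what depends on the answer: if they can fail to exist, no always satisfiable notion obeying our axioms improves on EF1 on any strict instance.

## A Necessity of the Axioms

We show that each assumption of Theorem 5 is needed, already on the additive domain. By Table 1, each of the five notions gives the same verdict on all views with $m<e\le M$. The same holds for all views with $e>M+m$.

**Without Maskin monotonicity.** Declare a view with at least one good to be a witness if $e>(M+m)/2$. This notion is envy-based and independent of common copies. It accepts $\langle2\mid3,1\rangle$ and rejects $\langle3\mid3,1\rangle$, although both have $m<e\le M$.

**Without independence of common copies.** EF2 is envy-based and Maskin monotone by the argument of Proposition 1. It accepts $\langle4\mid2,2,1\rangle$ and rejects $\langle3\mid1,1,1\rangle$, although both have $e>M+m$.

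Each of these four views is the only envious view in some allocation for two agents with the same strict valuation. Hence neither notion agrees with one of the five.

**Without being envy-based.** Suppose a complaint may also depend on the number of goods in the agent's own bundle. Let $i$ have a complaint against $j$ if she envies $j$ and $|A_i|<|A_j|$. This notion is Maskin monotone, and common copies do not affect complaints. It rejects $(\emptyset,\{1\})$ but accepts $(\{1,1,1\},\{4,4,4\})$, which violates EF(1,X). It therefore agrees with none of the five.
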